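\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\MC}{\mathbb{C}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ON}{\operatorname}

\title{Rigidity of del Pezzo fibrations with quartic cone fibers via a quadratic base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krylov proved that a del Pezzo fibration of degree $2$ with $\frac12(1,1,1)$-singularities is birationally rigid if it satisfies the $K^2$-condition and the fibers through the singular points are quartic cones. We give a short proof of this theorem. A quadratic base change replaces a quartic cone by a smooth del Pezzo surface, and the estimate needed for the cone follows from the estimate for a smooth fiber. This removes the ladder of blow ups on which the original proof rests.
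\end{abstract}

\section{Introduction}
One way to show that a threefold is not rational is to determine all Mori fiber spaces birational to it. For del Pezzo fibrations of degree $2$ this is harder when the total space has quotient singularities, because the fibers through them contain curves of anticanonical degree $\frac12$. The first theorem to overcome this difficulty is due to Krylov. The purpose of this paper is to prove it in a simpler way.

\begin{Th}[{\cite[Theorem~1.1]{Krylov}}]\label{main}
Let $\pi:X\to\MP^1$ be a del Pezzo fibration of degree $2$ with $\ON{Pic}(X)=\MZ\oplus\MZ$. Assume that
\begin{itemize}
\item every singular point of $X$ has type $\frac12(1,1,1)$,
\item every fiber through a singular point of $X$ is isomorphic to a quartic cone $q_4(x,y,z)=0$ in $\MP(1_x,1_y,1_z,2_w)$,
\item the class $K_X^2$ does not lie in the interior of $\overline{NE}(X)$ (the $K^2$-condition).
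\end{itemize}
Then $X$ is birationally rigid (Definition~\ref{rigid}). In particular, it is not rational.
\end{Th}

\subsection{Earlier work on del Pezzo fibrations}
For smooth $X$ the theorem is due to Pukhlikov \cite{Pukh}. He intersects two members of a mobile linear system and uses the $K^2$-condition to bound the degree of the vertical part of the resulting cycle. He then compares this bound with the lower bound on multiplicities given by the method of Iskovskikh and Manin \cite{IM}. Corti recast the second step as a local inequality for pairs $(X,\frac1n\CM-\gamma F)$, where $F$ is a fiber \cite[Theorem~3.12]{Corti}. Singular fibrations of degree $1$ are treated along the same lines in \cite{Okada} and \cite{KOPP}.

In degree $2$ the comparison requires the multiplicity of a vertical curve at a point to be at most its degree. This fails for the rulings of a quartic cone. Krylov deals with it by adapting the staircase that Pukhlikov used for cubic fibrations. He builds a ladder of blow ups over a ruling, bounds the cycles on each step by a recursion, and applies local inequalities at the top in three separate cases \cite[Sections~5--7]{Krylov}. We know of no other proof of Theorem~\ref{main}. The later theorem of Abban and Krylov \cite{AK} also uses a staircase, and its generality assumption excludes the cones.

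\subsection{The base change}
Near a cone fiber, $X$ has an equation $tw^2=q(x,y,z;t)$. The substitution
\begin{align*}
t=s^2,\qquad u=sw
\end{align*}
turns it into $u^2=q(x,y,z;s^2)$, a family of smooth del Pezzo surfaces. We show that the estimate for this family implies the one needed on $X$. Vertical degrees are compared by restricting to a surface $w=r(x,y,z)$, and discrepancies by the Hurwitz formula. A valuation that ramifies loses one unit of discrepancy. However, the estimate for a smooth fiber has a margin of $\frac12$ for each point blown up in extracting the valuation, and for a ramified valuation parity forces at least two such points.

This reduction, carried out in Sections~\ref{cover} and~\ref{upstairs}, is the new part of the proof. The substitution itself is the usual quadratic twist. Loginov \cite{Loginov} used a similar base change, for a different purpose, to study fibers that are cones over elliptic curves. The remaining steps follow Pukhlikov and Corti. We prove them in the form we need, so the argument does not quote Corti's inequality, the Noether--Fano inequality, the existence of supermaximal singularities, or any result of \cite{Krylov}.

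Section~\ref{prelim} contains the local inequality. In Section~\ref{pencils} we state the main estimate and prove it for all centers except nonsingular points of a cone. Section~\ref{cover} introduces the double cover. In Section~\ref{upstairs} we treat the remaining centers and deduce Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}
We work over $\MC$. A \emph{Mori fiber space} is a surjective morphism $Y\to T$ of normal projective varieties with connected fibers such that $\dim T<\dim Y$, the variety $Y$ is terminal and $\MQ$-factorial, $-K_Y$ is relatively ample, and $\rho(Y/T)=1$. It is a \emph{del Pezzo fibration} if $\dim Y=3$ and $\dim T=1$. Fibers are scheme-theoretic.

Let $V$ be a normal $\MQ$-factorial threefold. A prime divisor $E$ over $V$ has a valuation $\nu_E$ and a discrepancy $a(E,V)$, which is zero if $E$ lies on $V$. A linear system $\CM$ is \emph{mobile} if it has no fixed component, and $\nu_E(\CM)$ is the value of $\nu_E$ on a general member. For $n>0$ and a $\MQ$-divisor $\Delta$ we put
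\begin{align*}
a\big(E,V,\tfrac1n\CM-\Delta\big)=a(E,V)-\tfrac1n\nu_E(\CM)+\nu_E(\Delta).
\end{align*}
If $\CM$ is a mobile pencil, then $\CM^2$ denotes the effective $1$-cycle $D_1\cdot D_2$. It does not depend on the choice of distinct $D_1,D_2\in\CM$. The multiplicity of a $1$-cycle along a curve is the coefficient of that curve.

\begin{Def}\label{tower}
Let $E$ be an exceptional divisor over $V$ whose center is not contained in $\ON{Sing}V$. Put $V_0=V$. Given $V_i$, let $B_i$ be the center of $E$ on it, and shrink $V_i$ around the generic point of $B_i$ so that both are smooth. Let $V_{i+1}\to V_i$ be the blow up of $B_i$, with exceptional divisor $E_{i+1}$. The process ends with $E_N=E$ for some $N$ \cite[Lemma~2.45]{KM}. We denote by $k(E)$ the number of points among $B_0,\dots,B_{N-1}$.
\end{Def}

Note that $B_{i+1}$ lies in $E_{i+1}$ and dominates $B_i$, so the points come first. We write $\CM_i$ for the proper transform of $\CM$ on $V_i$ and put $\mu_i=\mult_{B_i}\CM_i$. The next two lemmas are standard.

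\begin{Lemma}\label{smallmult}
If $\mu_0\leqslant n$, then $a(E,V,\frac1n\CM)\geqslant0$.
\end{Lemma}
\begin{proof}
The sequence $\mu_i$ does not increase. Hence $K_{V_{i+1}}+\frac1n\CM_{i+1}$ exceeds the pullback of $K_{V_i}+\frac1n\CM_i$ by $(\ON{codim}B_i-1-\mu_i/n)E_{i+1}\geqslant0$ for every $i$.
\end{proof}

\begin{Lemma}[{\cite[Chapter~2, Lemma~2.2]{PukhBook}}]\label{cycle}
Let $\CM$ be a mobile pencil. Then $\CM_{i+1}^2=\widetilde Z+\Gamma_{i+1}$, where $\widetilde Z$ is the proper transform of $\CM_i^2$ (with $B_i$ omitted if it is a component), and $\Gamma_{i+1}$ is an effective cycle on $E_{i+1}$ with
\begin{align*}
\deg\Gamma_{i+1}=\mult_{B_i}\CM_i^2-\mu_i^2.
\end{align*}
The degree is taken in $E_{i+1}\cong\MP^2$ if $B_i$ is a point, and over $B_i$ if it is a curve.
\end{Lemma}
\begin{proof}
If $B_i$ is a point, intersect the decomposition with $E_{i+1}$. If it is a curve, restrict to a general transversal surface and use Noether's formula for the intersection multiplicity of two curves.
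\end{proof}

The following is a variant of Corti's inequality which records the number $k(E)$. Its proof is the method of counting multiplicities \cite{IM,PukhBook}, arranged as an induction.

\begin{Prop}\label{local}
Let $E$ be as in Definition~\ref{tower}, and suppose its center $B$ lies in a prime divisor $F\subset V$. Let $\CM$ be a mobile pencil. Write $\CM^2=Z^h+Z^v$, where $Z^v$ is the part contained in $F$. If $\mult_BZ^h\leqslant2n^2$ and $\mult_BZ^v\leqslant4n^2\gamma$, then
\begin{align*}
a\big(E,V,\tfrac1n\CM-\gamma F\big)\geqslant\tfrac12k(E).
\end{align*}
\end{Prop}
\begin{proof}
Put $E_0=F$, $\Gamma_0=Z^v$, $d_0=\mult_BZ^v$, and $d_j=\deg\Gamma_j$ for $j\geqslant1$. Set
\begin{align*}
a_j=a\big(E_j,V,\tfrac1n\CM-\gamma F\big),\qquad b_j=a_j-\frac{d_j}{4n^2}.
\end{align*}
Then $a_0=\gamma$ and $b_0\geqslant0$. Let $\delta_i=1$ if $B_i$ is a point and $\delta_i=0$ if it is a curve. We prove by induction that $b_{i+1}\geqslant b_i+\frac12\delta_i$. This gives $a_N\geqslant b_N\geqslant\frac12k(E)$.

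By induction, $a_j\geqslant b_j\geqslant0$ for $j\leqslant i$. Let $J$ be the set of $j\leqslant i$ such that $B_i$ lies on the proper transform of $E_j$. Then $i\in J$ and
\begin{align*}
a_{i+1}\geqslant1+\delta_i-\frac{\mu_i}{n}+\sum_{j\in J}a_j.
\end{align*}
The cycle $\CM_i^2$ is the sum of the proper transforms of $Z^h,\Gamma_0,\dots,\Gamma_i$. We have $\mult_{B_j}\Gamma_j\leqslant d_j$, and the multiplicities of the proper transforms of a $1$-cycle at the successive centers do not increase. If $B_i$ is a curve, then it is not a component of the proper transform of $Z^h$, since it lies in $E_i$. So Lemma~\ref{cycle} gives
\begin{align*}
d_{i+1}\leqslant2n^2\delta_i-\mu_i^2+\sum_{j\in J}d_j.
\end{align*}
The two inequalities imply
\[
b_{i+1}\geqslant\Big(1-\frac{\mu_i}{2n}\Big)^2+\frac{\delta_i}{2}+\sum_{j\in J}b_j\geqslant b_i+\frac{\delta_i}{2}.\qedhere
\]
\end{proof}

We also use a classical property of del Pezzo surfaces. It is proved in \cite[Section~4]{HW} for normal surfaces, and in \cite[1.4, 1.5 and Corollary~4.10]{Reid} for non-normal ones.

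\begin{Th}[\cite{HW,Reid}]\label{free}
Let $F$ be an integral projective Gorenstein surface with $-K_F$ ample and $K_F^2=2$. Then $|-K_F|$ has no base points.
\end{Th}

\section{Pencils on del Pezzo fibrations}\label{pencils}
From now on $\pi:X\to\MP^1$ satisfies the assumptions of Theorem~\ref{main}. We write $F_t$ for the fiber over $t$, or $F$ when no confusion can arise, and $X_\eta$ for the generic fiber. We use the same notion of rigidity as \cite[Definition~4.1]{Krylov}.

\begin{Def}\label{rigid}
The variety $X$ is \emph{birationally rigid} if the following holds for every birational map $\varphi:X\dashrightarrow Y$ to a Mori fiber space $\pi_Y:Y\to T$. There is an identification $T=\MP^1$ such that $\pi_Y\circ\varphi=\pi$, and the generic fibers $X_\eta$ and $Y_\eta$ are isomorphic.
\end{Def}

We begin by describing the fibers.

\begin{Lemma}\label{equation}
Let $F$ be a fiber through a singular point $Q$ of $X$, and let $t$ be an affine coordinate on $\MP^1$ vanishing at $\pi(F)$. Over a neighborhood $U$ of $0$, the variety $X$ is a hypersurface
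\begin{align*}
tw^2=q(x,y,z;t)
\end{align*}
in $\MP(1,1,1,2)\times U$, where $q(x,y,z;0)=0$ is a smooth plane quartic. The point $Q$ is the vertex of $F$. Sections of $-nK_X$ near $F$ are given by forms of degree $n$ in $x,y,z,w$.
\end{Lemma}
\begin{proof}
A $\frac12(1,1,1)$-point has embedding dimension $6$, so the Cartier divisor $F$ has embedding dimension at least $5$ there. Hence the vertex is the only singular point of $X$ on $F$.

By adjunction, $\CO_X(-nK_X)|_F\cong\CO_F(n)$ on $F\setminus Q$, compatibly with products. Both sheaves are Cohen--Macaulay on $F$, because divisorial sheaves on quotient singularities are Cohen--Macaulay. So the isomorphisms extend over $Q$. Let $\CO$ be the local ring of $\MP^1$ at $0$, and let $R$ be the $\CO$-algebra $\bigoplus_{n\geqslant0}(\pi_*\CO_X(-nK_X))_0$. Since $H^1(F,\CO_F(n))=0$, base change gives
\begin{align*}
R/tR=\MC[x,y,z,w]/(q_4).
\end{align*}
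By flatness and Nakayama's lemma, $R=\CO[x,y,z,w]/(q_4-tg)$ for a form $g$ of degree $4$. As $-K_X$ is $\pi$-ample, $X$ is the hypersurface $q_4=tg$ over some $U$.

The ambient space has embedding dimension $7$ at $Q$. Thus in the chart $w=1$ the function $q_4-tg$ is not in the square of the maximal ideal of $Q$, while $q_4$ is. It follows that the coefficient of $w^2$ in $g$ is a unit. Dividing by it and completing the square, we get the stated equation. Finally, suppose the quartic is singular, say at $(1:0:0)$. Then $X$ is singular at the point $(1:0:0:w_0)\in F$ with $w_0^2=\partial_tq(1,0,0;0)$. This is impossible, since this point is not the vertex.
\end{proof}

\begin{Lemma}\label{integral}
All fibers of $\pi$ are integral, and $\ON{Cl}(X)=\MZ K_X\oplus\MZ F$.
\end{Lemma}
\begin{proof}
The fibers are irreducible since $\rho(X/\MP^1)=1$. The cones are reduced by Lemma~\ref{equation}. For any other fiber $F=mG$ we argue as in \cite{Mori}: the divisor $G$ is Cartier and $G|_G\equiv0$, so $1=\chi(\CO_F)=m\chi(\CO_G)$ and $m=1$. The group $\ON{Pic}(X_\eta)$ is torsion free of rank one. It is generated by $K_{X_\eta}$ because $K_{X_\eta}^2=2$ is square free. The second assertion follows.
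\end{proof}

Horizontal curves are untwisted by Bertini involutions in the usual way.

\begin{Lemma}[{cf.~\cite[Section~3]{Pukh}}]\label{untwist}
Let $\CH\subset|-nK_X+lF|$ be mobile, with $n>0$. Suppose $\mu=\mult_B\CH>n$ for a curve $B$ dominating $\MP^1$. Then a birational involution of $X$ over $\MP^1$ transforms $\CH$ into a subsystem of $|-n'K_X+l'F|$ with $n'<n$.
\end{Lemma}
\begin{proof}
Regard $B$ as a closed point of $X_\eta$. It is rational, since $2n^2\geqslant\mu^2\deg B$. Let $\sigma:\Sigma\to X_\eta$ be its blow up, with exceptional curve $G$. The proper transform $\widetilde\CH\sim-nK_\Sigma-(\mu-n)G$ is nef, and
\begin{align*}
-\mu K_\Sigma\sim\widetilde\CH+(\mu-n)\sigma^*(-K_{X_\eta}).
\end{align*}
This is a positive combination of two independent nef classes and $\rho(\Sigma)=2$, so it is ample. Thus $\Sigma$ is a del Pezzo surface of degree $1$. Its Bertini involution fixes $K_\Sigma$ and sends $G$ to $-2K_\Sigma-G$. The induced involution of $X$ gives $n'=n-2(\mu-n)<n$.
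\end{proof}

\subsection{Vertical degrees}
Let $\CM\subset|-nK_X+lF|$ be a mobile pencil with $n>0$. Write
\begin{align*}
\CM^2=Z^h+\sum_tZ_t^v,
\end{align*}
where $Z_t^v$ lies in $F_t$ and no component of $Z^h$ lies in a fiber. The \emph{degree} of a cycle in a fiber is its intersection number with the anticanonical class. Define
\begin{align*}
\gamma_t=\frac{\deg Z_t^v}{4n^2}.
\end{align*}

\begin{Lemma}[\cite{Pukh}]\label{K2}
We have $\sum_t\gamma_t\leqslant l/n$.
\end{Lemma}
\begin{proof}
Let $f=-\frac12K_X\cdot F$ be the vertical class of degree $1$. Since $\CM^2\equiv n^2K_X^2+4nlf$, we have
\begin{align*}
n^2K_X^2\equiv Z^h+4n^2\Big(\sum_t\gamma_t-\frac ln\Big)f.
\end{align*}
The effective classes $Z^h$ and $f$ are independent, because $Z^h\cdot F=2n^2$. As $\rho(X)=2$, a positive coefficient of $f$ would put $K_X^2$ in the interior of $\overline{NE}(X)$.
\end{proof}

The main estimate is the following.

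\begin{Prop}\label{key}
For every exceptional divisor $E$ over $X$ with center in $F_t$,
\begin{align*}
a\big(E,X,\tfrac1n\CM-\gamma_tF_t\big)\geqslant0.
\end{align*}
\end{Prop}

Its proof is completed in Section~\ref{upstairs}. If $X$ is smooth along $F_t$, it follows from Theorem~\ref{free} and the next lemma, which we shall also apply to the double cover.

\begin{Lemma}\label{smooth}
Let $V$ be a threefold projective over a smooth curve, and let $F$ be an integral fiber along which $V$ is smooth. Suppose $-K_F$ is ample and base point free, with $K_F^2=2$. Let $\CM$ be a mobile pencil on $V$ whose class restricts to $-nK_F$. If the part $Z^v$ of $\CM^2$ contained in $F$ has degree at most $4n^2\gamma$, then
\begin{align*}
a\big(E,V,\tfrac1n\CM-\gamma F\big)\geqslant\tfrac12k(E)
\end{align*}
for every exceptional divisor $E$ with center in $F$.
\end{Lemma}
\begin{proof}
Let $P$ be a point of the center, and put $Z^h=\CM^2-Z^v$. Then $\mult_PZ^h\leqslant Z^h\cdot F=2n^2$. The system $|-K_F|$ defines a finite morphism, so its general member through $P$ contains no component of $Z^v$. Hence $\mult_PZ^v\leqslant\deg Z^v\leqslant4n^2\gamma$. Now apply Proposition~\ref{local}.
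\end{proof}

Most centers in a cone can be treated directly. The use of a ruling to bound the multiplicity at the vertex is taken from \cite[Proposition~4.4]{Krylov}.

\begin{Lemma}\label{vertex}
Let $F_t$ be a fiber through a singular point $Q$ of $X$. Proposition~\ref{key} holds if the center $B$ of $E$ is $Q$ or a curve.
\end{Lemma}
\begin{proof}
If $B$ is a curve missing $Q$, then $\deg B$ is a positive integer. So $\mult_BZ_t^v\leqslant\deg Z_t^v$, and Proposition~\ref{local} applies.

Suppose $Q\in B$. Let $\sigma:\widetilde X\to X$ be the blow up of $Q$. Then $\widetilde X$ is smooth along the exceptional divisor $G\cong\MP^2$, we have $\CO_G(G)=\CO_{\MP^2}(-2)$, and $a(G,X)=\frac12$. Write the proper transform of $\CM$ as $\widetilde\CM=\sigma^*\CM-\mu G$. A general ruling of $F_t$ has degree $\frac12$, passes through $Q$, and is not in the base locus. For its proper transform $\widetilde L$ we get
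\begin{align*}
0\leqslant\widetilde\CM\cdot\widetilde L\leqslant\frac n2-\mu.
\end{align*}
Therefore $a(G,X,\frac1n\CM)\geqslant0$. Moreover, a general member of $\widetilde\CM$ cuts out a curve of degree $2\mu\leqslant n$ on $G$, so it has multiplicity at most $n$ at every point of $G$. The center of $E$ on $\widetilde X$ meets $G$. If $E\neq G$, Lemma~\ref{smallmult} now gives $a(E,X,\frac1n\CM)\geqslant a(E,\widetilde X,\frac1n\widetilde\CM)\geqslant0$. This suffices, since $\gamma_t\geqslant0$.
\end{proof}

\begin{Remark}
Only the points $P\neq Q$ of a cone remain. The ruling through $P$ has multiplicity $1$ and degree $\frac12$, so the proof of Lemma~\ref{smooth} fails on $X$. This is the case for which \cite{Krylov} needs the ladder.
\end{Remark}

\section{Construction of the double cover}\label{cover}
Let $F=F_0$ be a fiber as in Lemma~\ref{equation}, and put $\gamma=\gamma_0$. We work over $U$, which we shrink when necessary. Let $U'\to U$ be the double cover $t=s^2$, and let
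\begin{align*}
X'=\big\{u^2=q(x,y,z;s^2)\big\}\subset\MP(1_x,1_y,1_z,2_u)\times U'.
\end{align*}
The fiber $F'$ over $s=0$ is a double plane branched over a smooth quartic. So we may assume that $X'\to U'$ is a smooth family of del Pezzo surfaces of degree $2$, with $\CO_{X'}(-K_{X'})=\CO_{X'}(1)$. The formula $w=u/s$ defines a rational map $\psi:X'\dashrightarrow X$, which is an \'etale double cover over $t\neq0$.

Let the forms $g_1,g_2$ of degree $n$ define distinct members $D_1,D_2$ of $\CM$. Then
\begin{align*}
g_i'=g_i(x,y,z,u/s;s^2)
\end{align*}
are rational sections of $\CO_{X'}(n)$, regular outside $F'$. Let $c\in\MZ$ be the smaller of their orders along $F'$, and write
\begin{align*}
\ON{div}g_i'=D_i'+cF'.
\end{align*}
The divisors $D_1',D_2'$ span a mobile pencil $\CM'\subset|-nK_{X'}|$. Let $d'$ be the degree of the part of $(\CM')^2$ contained in $F'$.

\begin{Lemma}\label{degree}
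We have $d'\leqslant4n^2\gamma'$, where $\gamma'=2\gamma-c/n$.
\end{Lemma}
\begin{proof}
For a general quadratic form $r(x,y,z)$ consider the surfaces
\begin{align*}
S=\{w=r\}\subset X,\qquad S'=\{u=sr\}\subset X'.
\end{align*}
The system $|\CO(2)|$ on $\MP(1,1,1,2)$ is free. Hence $S$ misses $Q$ and the finite set $F\cap\ON{Supp}Z^h$, and contains no component of $Z_0^v$. After shrinking $U$, the scheme $D_1\cap D_2\cap S$ is finite and supported in $F$. Its length is
\begin{align*}
Z_0^v\cdot S=2\deg Z_0^v=8n^2\gamma.
\end{align*}

Eliminating $w$ and $u$ identifies $S$ with $\{tr^2=q\}\subset\MP^2\times U$ and $S'$ with $\{s^2r^2=q\}\subset\MP^2\times U'$. Thus $S'=S\times_UU'$, and $g_i'|_{S'}$ is the pullback of $g_i|_S$. A flat base change of degree $2$ doubles the length, so
\begin{align*}
(D_1'+cF')\cdot(D_2'+cF')\cdot S'=16n^2\gamma.
\end{align*}
We expand the left-hand side. In every term the three supports meet inside the projective surface $F'$, so the intersection numbers are defined, symmetric and multilinear \cite[Section~2.4]{Fulton}. The surface $S'$ cuts out the class $-2K_{F'}$ on $F'$, which gives $D_i'\cdot F'\cdot S'=4n$ and $F'\cdot F'\cdot S'=0$. It contains no horizontal component of $(\CM')^2$, which gives $D_1'\cdot D_2'\cdot S'\geqslant2d'$. Therefore $16n^2\gamma\geqslant2d'+8nc$.
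\end{proof}

\section{Discrepancies upstairs}\label{upstairs}
We keep the notation of Section~\ref{cover}. Let $E$ be a divisor over $X$ whose center is a point $P\in F\setminus Q$. After a linear change of $x,y,z$ we may assume that $P=(1:0:0:w_0)$ and $\partial_zq(1,0,0;0)\neq0$. We work in the charts $x=1$ of $X$ and $X'$.

Choose a divisor $E'$ over $X'$ lying above $E$, and write $\nu=\nu_E$ and $\nu'=\nu_{E'}$. Since $\MC(X')=\MC(X)(\sqrt t)$, we have
\begin{align*}
\nu'|_{\MC(X)}=e\nu,\qquad
e=\begin{cases}1&\text{if $\nu(t)$ is even,}\\2&\text{if $\nu(t)$ is odd.}\end{cases}
\end{align*}
The valuation $\nu'$ is positive on $y$, $z$, $s$ and $u=sw$. So its center on $X'$ is the point $P'=(1:0:0:0)\in F'$.

\begin{Lemma}\label{hurwitz}
We have
\begin{align*}
e\Big(1+a\big(E,X,\tfrac1n\CM-\gamma F\big)\Big)=1+a\big(E',X',\tfrac1n\CM'-\gamma'F'\big).
\end{align*}
\end{Lemma}
\begin{proof}
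Both charts are smooth hypersurfaces. Their canonical bundles are generated by the residue forms
\begin{align*}
\omega=\frac{dy\wedge dz\wedge dt}{tw},\qquad\omega'=\frac{dy\wedge dz\wedge ds}{u}.
\end{align*}
Thus $a(E,X)$ is the order of $\omega$ along $E$, and $a(E',X')$ is the order of $\omega'$ along $E'$. Since $\psi^*\omega=2\omega'$, the Hurwitz formula gives $e(1+a(E,X))=1+a(E',X')$. By construction,
\begin{align*}
e\nu(\CM)=\nu'(\CM')+c\nu'(F'),\qquad e\nu(F)=2\nu'(F').
\end{align*}
The lemma follows, because $\gamma'=2\gamma-c/n$.
\end{proof}

\begin{Lemma}\label{parity}
If $e=2$, then $k(E')\geqslant2$.
\end{Lemma}
\begin{proof}
The functions $y$, $s$ and $u-w_0s=s(w-w_0)$ are local coordinates on $X'$ at $P'$. The number $\nu'(y)=2\nu(y)$ is even, the number $\nu'(s)=\nu(t)$ is odd, and $\nu'(u-w_0s)>\nu'(s)$. So the least of the three values is attained exactly once. Hence the center of $E'$ on the blow up of $P'$ is a coordinate point of the exceptional plane.
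\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By Lemmas~\ref{smooth} and~\ref{vertex} we may assume that $E$ is as above. Lemma~\ref{degree} allows us to apply Lemma~\ref{smooth} to $X'$, $\CM'$ and $\gamma'$. Together with Lemma~\ref{hurwitz} this gives
\begin{align*}
e\Big(1+a\big(E,X,\tfrac1n\CM-\gamma F\big)\Big)\geqslant1+\tfrac12k(E')\geqslant e.
\end{align*}
The last inequality is trivial for $e=1$ and is Lemma~\ref{parity} for $e=2$.
\end{proof}

\subsection{Epilogue}
It remains to run the Noether--Fano argument; compare \cite[Section~5]{Corti} and \cite[Section~2]{Okada}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi:X\dashrightarrow Y$ be a birational map to a Mori fiber space $\pi_Y:Y\to T$. Fix a very ample divisor $H=-mK_Y+\pi_Y^*A$, where $m>0$ and $A$ is very ample on $T$ (and $A=0$ if $T$ is a point). Let $\CH\subset|-nK_X+lF|$ be the proper transform of $|H|$. Then $n$ is a positive integer. The conclusion in Definition~\ref{rigid} is unaffected if we compose $\varphi$ with a birational self-map of $X$ over $\MP^1$, so we may assume that $n$ is minimal among such compositions. By Lemma~\ref{untwist}, $\CH$ has multiplicity at most $n$ along every horizontal curve.

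Resolve $\varphi$ by birational morphisms $\sigma:W\to X$ and $\tau:W\to Y$ with $W$ smooth and projective. A general pencil $\CM\subset\CH$ is mobile and satisfies $\nu_E(\CM)=\nu_E(\CH)$ for all prime divisors $E\subset W$. With the numbers $\gamma_t$ of this pencil,
\begin{align*}
K_W+\tfrac1n\tau^*H\sim_\MQ\Big(\frac ln-\sum_t\gamma_t\Big)\sigma^*F+\sum_{E\subset W}a\Big(E,X,\tfrac1n\CM-\sum_t\gamma_tF_t\Big)E.
\end{align*}
The right-hand side is effective. Indeed, the coefficient of $\sigma^*F$ is non-negative by Lemma~\ref{K2}. For a $\sigma$-exceptional $E$ we use Lemma~\ref{smallmult} if $E$ is horizontal and Proposition~\ref{key} if it is vertical. The other coefficients are $0$ or $\gamma_t$. Push this divisor forward to $Y$ and restrict it to a general fiber of $\pi_Y$. We find that $(\frac mn-1)(-K_Y)$ is $\MQ$-linearly equivalent to an effective divisor there, so $m\geqslant n$.

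Since $Y$ is terminal, $\Delta=K_W-\tau^*K_Y$ is effective and contains every $\tau$-exceptional divisor. For every $A'\in|A|$ we have $K_W+\frac1m\tau^*H\sim_\MQ\Delta+\frac1m\tau^*\pi_Y^*A'$, and therefore
\begin{align*}
\Big(1-\frac nm\Big)K_X+\frac lmF\sim_\MQ\sigma_*\Delta+\tfrac1m\sigma_*\tau^*\pi_Y^*A'.
\end{align*}
As $m\geqslant n$, the left-hand side has non-positive anticanonical degree on $X_\eta$. So both effective divisors on the right are vertical. This has two consequences.
\begin{enumerate}[(i)]
\item The map $\varphi$ contracts no horizontal divisor of $X$.
\item The ratios of nonzero sections of $A$ have no zeros or poles on $X_\eta$. They generate $\MC(T)$, so $\MC(T)\subset\MC(\MP^1)$ inside $\MC(X)$.
\end{enumerate}

Next we show that $T$ is not a point. There are $\rho(W)-2$ exceptional divisors of $\sigma$ and $\rho(W)-\rho(Y)$ exceptional divisors of $\tau$. By (i), every horizontal $\tau$-exceptional divisor is $\sigma$-exceptional. Exactly one component of each fiber $\sigma^*F_t$ is not $\sigma$-exceptional. At least one is not $\tau$-exceptional, because $\sigma^*F_t\cdot(\tau^*H)^2$ is independent of $t$ and positive for general $t$. Thus $\tau$ has no more exceptional divisors than $\sigma$. So $\rho(Y)\geqslant2$, and $T$ is not a point.

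The field $\MC(T)$ is algebraically closed in $\MC(Y)$, so (ii) now gives $\MC(T)=\MC(\MP^1)$. That is, $T=\MP^1$ and $\pi_Y\circ\varphi=\pi$. By (i), the birational map $X_\eta\dashrightarrow Y_\eta$ of smooth projective surfaces contracts no curve, so its inverse is a morphism. This morphism is an isomorphism since $\rho(Y_\eta)=1$. Hence $X$ is birationally rigid. It is not rational, because $\MP^3$ is a Mori fiber space over a point.
\end{proof}

\end{document}
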